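# A short proof of large simple length multiplicity on $X(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster, Martínez-Granado and Simon proved that the principal congruence surface $X(n)$ has at least $\exp((\pi^2/12-\varepsilon)n)$ simple closed geodesics of one length $\ell\asymp n$. We give a short elementary proof of a stronger statement. It counts self-avoiding strips of Farey triangles by a single induction and then applies the pigeonhole principle.

## 1. Introduction

Let $\Gamma(n)\subset \mathrm{PSL}_2(\mathbb Z)$ be the principal congruence subgroup of level $n$, and let $X(n)=\Gamma(n)\backslash\mathbb H$. Write $\mathfrak m(X(n),\ell)$ for the number of unoriented simple closed geodesics of length $\ell$ on $X(n)$.

For $x\in\mathbb Q$, let $\alpha(x)$ be the projection to $X(n)$ of the vertical geodesic from $\infty$ to $x$. Write $\mathfrak m_{\ne}(n,q)$ for the number of reduced fractions $p/q\in[0,\frac12]$ for which $\alpha(p/q)$ is simple and joins two distinct cusps.

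**Previous results.** Rivin conjectured that simple length multiplicity is bounded in terms of the Euler characteristic $\chi$. Surfaces with many systoles have multiplicity at least $|\chi|^{4/3-\varepsilon}$. See [8] for both statements. The best lower bound known to us is the following theorem, in which $|\chi(X(n))|\asymp n^3$.

**Theorem** (Gaster, Martínez-Granado and Simon [2, Theorems 1.3 and 1.10]). *For every $\varepsilon>0$ there are constants $C_1,C_2$ such that, for all large $n$, there are $\ell\in(n/C_1,\,C_1n)$ and $q\le e^{C_2n}$ for which both $\mathfrak m(X(n),\ell)$ and $\mathfrak m_{\ne}(n,q)$ are at least $\exp((\pi^2/12-\varepsilon)n)$.*

Their proof is the only one we know of. It uses McShane's identity, Mirzakhani's generalization of that identity, class number bounds, estimates for continued fractions with bounded digits, and uniform mixing of the geodesic flow via Selberg's $3/16$ theorem.

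**What is new.** We prove the following without any of these tools.

**Theorem 1.** *For all sufficiently large $n$ and every integer $k$ with $n\le k\le n^{1.4}$, there are an integer $q\le e^{k/2}$ and a length $\ell\in(4k/5,\,2k)$ such that*
$$\mathfrak m(X(n),\ell)\ \ge\ \mathfrak m_{\ne}(n,q)\ \ge\ e^{k/5}.$$

Taking $k=5n$ gives at least $e^n$ simple closed geodesics of one length $\ell\in(4n,10n)$. Since $\pi^2/12<1$, this contains the theorem of [2], with $C_1=10$ and $C_2=5/2$ for every $\varepsilon$. Larger values of $k$ give multiplicities that are superexponential in $n$.

Here is the idea. Let $\varphi=(1+\sqrt5)/2$. A strip of Farey triangles that turns left or right $k$ times can be chosen in $2^k$ ways, and its vertices have numerators and denominators $O(\varphi^k)$. We use the inequality $\varphi<2$ twice.

1. Strips do not collide modulo $n$ until $\varphi^k$ is of order $n$. By then there are far more than $n$ of them, so a strip of length $O(n)$ has ample room to avoid its own past. This yields almost $2^k$ simple arcs, in the sense of exponential growth rate.
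2. These arcs have only $O(\varphi^k)$ possible denominators, so exponentially many share a denominator.

Sections 2–5 contain the whole proof. Section 6 is a supplement that the proof does not use. There we quote two published theorems to extend the range to $k\le cn^3$, which gives multiplicity exponential in $|\chi|$.

**Credit.** The left–right coding is classical; see Series [10]. The induction in Lemma 3 is an instance of the counting technique of Rosenfeld [7]. The passage from arcs to closed curves in Lemma 5 is the one used in [2], and we include its proof. Pigeonholing on integer traces is the standard source of large multiplicities in the full length spectrum of an arithmetic surface; see [5]. The appendix of [2] considers this approach for simple geodesics, and notes that an effective lower bound on their number is missing.

## 2. Farey triangles

Throughout, $n\ge6$, and *equivalent* means "in the same $\Gamma(n)$-orbit". The group $\Gamma(n)$ is normal in $\mathrm{PSL}_2(\mathbb Z)$ and torsion-free. We write $\infty=1/0$, and we start with an observation.

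> $(\ast)$ Distinct reduced fractions with numerators and denominators in $[0,n/2)$ are inequivalent.

Indeed, if $p/q$ and $p'/q'$ are equivalent, then $(p,q)\equiv\pm(p',q') \pmod n$. In the given range the plus sign forces equality. The minus sign forces $p=q=0$, which is impossible.

Let $\Delta$ be the ideal triangle with vertices $0,1,\infty$. Its images under $\mathrm{PSL}_2(\mathbb Z)$ form the Farey triangulation of $\mathbb H$, which descends to an ideal triangulation of $X(n)$. Put
$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
A *word* $w$ is a finite, possibly empty, string of the letters $L,R$. We also regard it as the product of its letters. We write $|w|$ for its length and $w_j$ for its prefix of length $j$.

The triangles $L\Delta$ and $R\Delta$ are the neighbours of $\Delta$ across its sides $(0,1)$ and $(1,\infty)$. Thus a word $w$ of length $k$ describes a *strip*
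$$\Delta=w_0\Delta,\quad w_1\Delta,\quad\dots,\quad w_k\Delta=w\Delta,$$
which is a non-backtracking path in the tree dual to the triangulation. The union of the strip is a convex ideal polygon, and distinct words give distinct triangles $w\Delta$.

The point $w(1)$ cuts the interval $I_w=[w(0),w(\infty))$ into $I_{wL}$ and $I_{wR}$. Hence the intervals $I_w$ with $|w|=k$ are pairwise disjoint.

If $w=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has length $k$, then $a,b,c,d\ge 0$, and the vertices of $w\Delta$ are the reduced fractions
$$w(0)=\frac bd,\quad w(1)=\frac{a+b}{c+d},\quad w(\infty)=\frac ac,\qquad\text{where}\quad a+b,\ c+d\le\varphi^{k+1}.\tag{1}$$
To see the bound, note that appending a letter replaces a row $(x,y)$ by $(x+y,y)$ or $(x,x+y)$. Since $\varphi^k+\varphi^{k-1}=\varphi^{k+1}$, induction shows that the larger entry of each row is at most $\varphi^k$ and the smaller is at most $\varphi^{k-1}$.

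Let $m\ge1$ be the largest integer with $\varphi^{m+1}<n/2$.

**Lemma 2.** *For each $g\in\mathrm{PSL}_2(\mathbb Z)$, the triangles $gu\Delta$, where $u$ ranges over the words of length at most $m$, are pairwise inequivalent.*

*Proof.* By normality we may assume $g=1$. By (1), all vertices of these triangles are in the range covered by $(\ast)$. So two equivalent triangles among them have the same vertices, and therefore come from the same word. ∎

## 3. Counting self-avoiding strips

Call a word *good* if the triangles of its strip are pairwise inequivalent. Prefixes of good words are good. Let $s_k$ be the number of good words of length $k$, so that $s_0=1$.

**Lemma 3.** *If $1<\mu<2$ and $1\le k\le(2-\mu)\mu^{m-1}$, then $s_k\ge\mu s_{k-1}$. Consequently $s_k\ge\mu^k$.*

*Proof.* We use induction on $k$. If $k\le m$, every word of length at most $k$ is good by Lemma 2, so $s_k=2s_{k-1}$.

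Let $k>m$. There are $2s_{k-1}$ words obtained by appending one letter to a good word of length $k-1$. Suppose that such a word $w$ is not good. Then $w\Delta$ is equivalent to $w_j\Delta$ for some $j<k$. Write $w=vu$ with $|u|=m$, so that $v$ is a good word of length $k-m$.

We apply Lemma 2 with $g=v$ twice. First, the last $m+1$ triangles of the strip are pairwise inequivalent, so $j<k-m$ and $w_j=v_j$. Second, given $v$ and $j$, at most one word $u$ of length $m$ makes $vu\Delta$ equivalent to $v_j\Delta$. So $w$ is determined by the pair $(v,j)$, and therefore
$$s_k\ \ge\ 2s_{k-1}-k\,s_{k-m}.$$
The induction hypothesis gives $s_{k-1}\ge\mu^{m-1}s_{k-m}$. Hence
$$s_k\ \ge\ \Bigl(2-\frac{k}{\mu^{m-1}}\Bigr)s_{k-1}\ \ge\ \mu s_{k-1}.\qquad∎$$

## 4. From strips to arcs to closed geodesics

**Lemma 4.** *For every $k\ge1$ there is a positive integer $q\le\varphi^{k+1}$ with*
$$\mathfrak m_{\ne}(n,q)\ \ge\ \frac{s_k}{(2k+2)\,\varphi^{k+1}}.$$

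*Proof.* Let $w$ be a good word of length $k$. The denominators $d$ and $c+d$ in (1) are coprime. So we can choose $x_w\in\{w(0),w(1)\}$ whose denominator is not divisible by $n$. Then $x_w$ is not equivalent to $\infty$, so $\alpha(x_w)$ joins two distinct cusps.

We claim that $\alpha(x_w)$ is simple. Let $P$ be the interior of the polygon formed by the strip of $w$. Suppose that $g\in\Gamma(n)$ and $gP\cap P\neq\emptyset$. This open set contains an interior point of a Farey triangle, so $gw_i\Delta=w_j\Delta$ for some $i,j$. Since $w$ is good, $i=j$. Then $g$ preserves a triangle, so it has finite order, and $g=1$. Thus $P$ injects into $X(n)$.

Both $\infty$ and $x_w$ are vertices of the polygon. By convexity, the geodesic joining them either lies in $P$ or is a side of the polygon. In the second case it projects to an edge of the triangulation of $X(n)$. In both cases $\alpha(x_w)$ is simple.

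The $s_k$ numbers $x_w$ are distinct, because $x_w\in I_w$. They lie in $[0,k+1]$, because each of $L$ and $R$ increases a nonnegative number by at most $1$.

Now replace each $x_w$ by its distance to the nearest integer. This map sends $[0,k+1]$ to $[0,\frac12]$, is at most $(2k+2)$-to-one, and preserves denominators. The corresponding arcs are still simple with distinct end cusps, since $z\mapsto z+1$ and $z\mapsto-\bar z$ normalize $\Gamma(n)$ and so induce isometries of $X(n)$.

We obtain at least $s_k/(2k+2)$ fractions. By (1) their denominators are at most $\varphi^{k+1}$. Take $q$ to be the most frequent denominator. ∎

The next lemma uses three standard facts about surfaces (see [1, Chapters 1–2]):

- a simple closed curve represented by a hyperbolic element is isotopic to a unique simple closed geodesic;
- isotopic geodesic arcs between cusps coincide;
- a twice-punctured disc contains exactly one isotopy class of simple arcs joining its two punctures.

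**Lemma 5.** *Let $q\ge1$, and define $\ell>0$ by $2\cosh(\ell/2)=n^2q^2-2$. Then $\mathfrak m(X(n),\ell)\ge\mathfrak m_{\ne}(n,q)$.*

*Proof.* Let $x=p/q$ be counted by $\mathfrak m_{\ne}(n,q)$. A regular neighbourhood of $\alpha(x)$ and its two cusps is a twice-punctured disc. Its boundary is a simple closed curve, homotopic to the product of two loops. Each loop starts on $\alpha(x)$, follows it towards one cusp, circles that cusp once, and returns. The two cusps are circled in the same sense.

These loops are represented by $R^n$ and $gR^ng^{-1}$, where $g\in\mathrm{PSL}_2(\mathbb Z)$ sends $\infty$ to $p/q$. We compute
$$\operatorname{tr}\left[\begin{pmatrix}1&n\\0&1\end{pmatrix}\begin{pmatrix}1-npq&np^2\\-nq^2&1+npq\end{pmatrix}\right]=2-n^2q^2<-2 .$$
So the boundary is isotopic to a simple closed geodesic $\gamma_x$ of length $\ell$.

It remains to recover $x$ from $\gamma_x$. By $(\ast)$, the points $\infty,0,\frac12,1,2$ give five distinct cusps, so only one side of $\gamma_x$ is a twice-punctured disc. This disc determines the isotopy class of $\alpha(x)$, and hence $\alpha(x)$ itself.

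Finally, suppose that $\alpha(x)=\alpha(x')$ for two of the counted fractions. Then some element of $\Gamma(n)$ maps $\{\infty,x\}$ to $\{\infty,x'\}$. It fixes $\infty$, because $x'$ is not equivalent to $\infty$. So it is a translation by a multiple of $n$. Since $x,x'\in[0,\frac12]$, we get $x=x'$. ∎

## 5. Proof of Theorem 1

Take $\mu=1.99$. Since $\log\mu=0.6881\ldots$ and $\log\varphi=0.4812\ldots$, we have
$$\mu>\varphi^{1.42},\qquad \mu/\varphi>e^{1/5},\qquad \varphi<e^{1/2}.$$
Let $n$ be large and let $n\le k\le n^{1.4}$. The maximality of $m$ gives $\varphi^{m-1}\ge n/(2\varphi^3)>n/9$. Therefore
$$(2-\mu)\mu^{m-1}\ \ge\ \tfrac1{100}\,(n/9)^{1.42}\ \ge\ k,$$
and Lemma 3 gives $s_k\ge\mu^k$. By Lemma 4 there is $q\le\varphi^{k+1}$ with
$$\mathfrak m_{\ne}(n,q)\ \ge\ \frac{(\mu/\varphi)^k}{(2k+2)\,\varphi}\ \ge\ e^{k/5}.\tag{2}$$
Lemma 5 gives $\mathfrak m(X(n),\ell)\ge\mathfrak m_{\ne}(n,q)$, where $2\cosh(\ell/2)=n^2q^2-2$.

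This equation implies $4\log q<\ell<4\log(nq)$. We also have $q\ge\mathfrak m_{\ne}(n,q)\ge e^{k/5}$ and $nq\le k\varphi^{k+1}\le e^{k/2}$. Hence $q\le e^{k/2}$ and $4k/5<\ell<2k$. ∎

For $k=5n$, every inequality in this proof holds once $n\ge10^{10}$.

## 6. Supplement: multiplicity exponential in $|\chi|$

The restriction $k\le n^{1.4}$ comes only from Lemma 3. It can be relaxed by quoting two deeper results. Call a finite graph a *$b$-expander* if every set $A$ of at most half of its vertices has at least $b|A|$ edges leaving it.

**(E)** (Selberg [9]; see [4, Chapter 4].) For each finite symmetric generating set of $\mathrm{PSL}_2(\mathbb Z)$ there is $b>0$ such that the resulting Cayley graphs of $\mathrm{PSL}_2(\mathbb Z)/\Gamma(n)$ are all $b$-expanders.

**(P)** (Krivelevich, Lubetzky and Sudakov [3], the corollary on linear paths.) Let $b>0$ and $\frac12<\rho<1$. Consider a sequence of $3$-regular $b$-expanders whose girths tend to infinity, and keep each edge independently with probability $\rho$. There is $\delta>0$ such that, with probability tending to $1$, the kept edges contain a self-avoiding path of length at least $\delta N$, where $N$ is the number of vertices.

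**Theorem 6.** *There is $c>0$ such that Theorem 1 holds throughout the range $n\le k\le cn^3$. In particular, there is $c'>0$ such that for all large $n$,*
$$\sup_\ell\,\mathfrak m(X(n),\ell)\ \ge\ \exp\bigl(c'\,|\chi(X(n))|\bigr).$$

*Proof.* Let $G_n$ be the $3$-regular graph dual to the triangulation of $X(n)$. It has $N=\frac13[\mathrm{PSL}_2(\mathbb Z):\Gamma(n)]\asymp n^3$ vertices.

Every non-backtracking path in $G_n$ is the image of the projected strip of some word under one of the $3N$ elements of $\mathrm{PSL}_2(\mathbb Z)/\Gamma(n)$. Hence $G_n$ has at most $3Ns_k$ self-avoiding paths of length $k$. By Lemma 2, its girth exceeds $m$, which tends to infinity with $n$.

The group $\mathrm{PSL}_2(\mathbb Z)$ is generated by $z\mapsto-1/z$ and the two nontrivial rotations of $\Delta$. The graph $G_n$ is obtained from the corresponding Cayley graph by contracting the $3$-cycles formed by the rotations. A vertex set of $G_n$ lifts to a set three times as large, with the same number of outgoing edges. So by (E), the graphs $G_n$ are $b$-expanders for a fixed $b>0$.

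Apply (P) with $\rho=1/\mu$, where $\mu=1.99$. For large $n$ and $k\le\delta N$, some self-avoiding path of length $k$ survives with probability at least $\frac12$. The union bound gives $3Ns_k\mu^{-k}\ge\frac12$, that is,
$$s_k\ \ge\ \frac{\mu^k}{6N}.$$
Use this in place of Lemma 3 in Section 5. For $k\ge n$, the extra factor $6N=O(k^3)$ is absorbed in (2), because $\mu/\varphi>e^{1/5}$. The rest of the proof is unchanged. For the last assertion, take $k=\lfloor cn^3\rfloor$. ∎

Thus any bound in Rivin's conjecture must grow at least exponentially in $|\chi|$ along the surfaces $X(n)$. For further background on simple length multiplicity, see [6].
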